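\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\LC}{\mathbf R}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathfrak B}
\newcommand{\KK}{\mathfrak K}
\newcommand{\mm}{\mathbf m}
\newcommand{\vv}{\mathbf v}

\title[Frenet frames and the Pierce--Birkhoff conjecture]
{Frenet frames, Riesz spaces and the Pierce--Birkhoff conjecture
for $C^4$ functions of three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

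\begin{document}

\begin{abstract}
The Pierce--Birkhoff conjecture states that every continuous piecewise polynomial function on $\R^n$ belongs to the Riesz space generated by the polynomials. It is true for $n\le 2$ and false for $n\ge5$. We prove that in $\R^3$ it is true for all functions of class $C^4$, whatever the degrees of the pieces and of the surfaces between them. In particular, if $g$ is a polynomial in three variables and $W$ is a union of connected components of $\{g\ne0\}$, then the function equal to $g^5$ on $W$ and to $0$ elsewhere is a finite supremum of infima of polynomials. The proof shows that two arcs lie in the same component of $\{h\neq0\}$ as soon as their Frenet frames, computed in a space of polynomials, agree as far as $h^5$. The conjecture for merely continuous functions on $\R^3$ is not decided here.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BP} Birkhoff and Pierce raised a question on lattice-ordered rings, which Henriksen and Isbell \cite{HI} later turned into a conjecture on piecewise polynomial functions. We use the following terminology.

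\begin{definition}
A function $f\colon\R^n\to\R$ is \emph{piecewise polynomial} if $\R^n$ is a finite union of closed semialgebraic sets, on each of which $f$ agrees with a polynomial. We denote by $\PP(\R^n)$ the Riesz space of functions generated by the polynomials. Its elements are the functions $\bigvee_i\bigwedge_j p_{ij}$, for finitely many polynomials $p_{ij}$.
\end{definition}

The Pierce--Birkhoff conjecture says that every piecewise polynomial function lies in $\PP(\R^n)$. Mah\'e \cite{Mah84} proved it for $n\le2$, and Lai and Lim \cite{LL} proved it for partitions by hyperplanes. Lai, Lim and Ren \cite{LLR} have recently disproved it: they give a counterexample for $n=30$, and report formally verified ones down to $n=5$. For $n=3$, Mah\'e \cite{Mah07} obtained the required representation outside arbitrarily small neighbourhoods of a finite set. At the remaining points, Lucas, Schaub and Spivakovsky \cite{LSS} settled the pairs of arcs of what they call complexity at most one.

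Our main result has no restriction on the partition or on the arcs (Theorem \ref{main}):
\begin{center}
\emph{Every piecewise polynomial function of class $C^4$ on $\R^3$ belongs to $\PP(\R^3)$.}
\end{center}
For each fixed partition, the \L ojasiewicz inequality shows that some order of differentiability is enough, but the order so obtained depends on the degrees. The point of the theorem is that one order works for all partitions. We know of no earlier result of this kind in three or more variables. The theorem falls short of the conjecture in $\R^3$, which would require $C^0$ in place of $C^4$.

The problem is closely related to the Riesz spaces $\mathcal R(X)$ of piecewise linear functions studied by Cabrer and Mundici \cite{CM}. For compact $X\subseteq\R^n$, the restriction of $\PP(\R^n)$ to $X$ is the union of the spaces $\mathcal R(X_d)$, where $X_d$ is the image of $X$ under the Veronese map of degree $d$. In \cite{CM} the ideals of such spaces are studied through the Frenet frames of convergent sequences. In Section \ref{frames} we use these frames to replace two points of the real spectrum by two arcs which no polynomial of moderate order can tell apart.

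In Section \ref{boxes} we construct polynomials of controlled order with a prescribed leading form along a thin neighbourhood of an algebraic surface (Theorem \ref{sections}). This is where independence of the degrees comes from. Section \ref{transfer} shows how these polynomials carry multiplicative relations of arbitrarily high degree from one arc to the other. In Section \ref{connect} we deduce that the Connectedness Conjecture of \cite{LMSS} holds in $\R^3$ up to fifth powers (Theorem \ref{connected}), and derive the main result. Section \ref{further} collects some consequences.

Several ideas are borrowed. The use of Thom's lemma in one variable goes back to \cite{Mah84}, and the reduction to connectedness to \cite{Mad,LMSS}. Vanishing theorems are a familiar source of exponents depending only on the dimension; see \cite{ELS} and \cite[Chapter 9]{Laz}. Our annular charts resemble the complex cells of \cite{BN}.

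We assume familiarity with basic real algebraic geometry, as in \cite{BCR}, and with Hensel's lemma for convergent Laurent series. The Kawamata--Viehweg vanishing theorem is used once.

\section{The Frenet frame of a point of the real spectrum}\label{frames}

Let $A=\R[x,y,z]$. We say that $\alpha\in\Sper A$ \emph{lies in} a semialgebraic set if it belongs to the corresponding constructible set. For $f$ piecewise polynomial, $f_\alpha$ denotes a polynomial agreeing with $f$ on a semialgebraic set in which $\alpha$ lies. The \emph{separating ideal} $I=\langle\alpha,\beta\rangle$ is generated by the polynomials $F$ with $F(\alpha)\ge0\ge F(\beta)$.

\begin{theorem}[\cite{Mad}]\label{madden}
\textup{(a)} A piecewise polynomial function $f$ belongs to $\PP(\R^3)$ iff $f_\alpha-f_\beta\in\langle\alpha,\beta\rangle$ for all $\alpha,\beta\in\Sper A$.

\textup{(b)} The ideal $I=\langle\alpha,\beta\rangle$ contains the supports of $\alpha$ and $\beta$, and is convex for both orders. If $I\ne A$, then $\alpha$ and $\beta$ induce the same total order on $A/I$.
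\end{theorem}

\begin{theorem}[{\cite[\S3]{LSS}}]\label{heighttwo}
If $I$ has height at most $2$ and $h_1,\dots,h_l\notin I$, then $\alpha$ and $\beta$ lie in the same connected component of $\{h_1\cdots h_l\ne0\}$.
\end{theorem}

If $I$ has height $3$, its radical is the ideal of a point of $\R^3$. This is the case we must treat.

Let $\LC$ be the completion of the field of real Puiseux series in $x$. It is real closed, with $x$ a positive infinitesimal. We write $v$ for its valuation, normalized by $v(x)=1$, and we put $|a|=e^{-v(a)}$. The standard part of $a$ is $\st a\in\R\cup\{\infty\}$. We write $a\sim b$ if $|a-b|<|b|$. Elements of $A$ are regarded as functions of $(y,z)\in\LC^2$.

\begin{proposition}\label{arcs}
Let $\mathfrak m=(x,y,z)$, and suppose $\mathfrak m^L\subseteq I\subsetneq\mathfrak m$. Let $\alpha$ and $\beta$ lie in semialgebraic sets $S_\alpha$ and $S_\beta$. After a linear change of coordinates, there are $a,b\in\LC^2$, whose coordinates are Puiseux series of valuation $>1$, such that $(x,a)\in S_\alpha(\LC)$, $(x,b)\in S_\beta(\LC)$, and the following hold for all $F\in A$ and $G\in A\setminus I$.
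\begin{itemize}
\item[(i)] If $|F|\ge|G|$ at $a$ or at $b$, then $F\notin I$.
\item[(ii)] $G$ has the same nonzero sign at $a$ and $b$, and $\st(F/G)$ is the same at $a$ and $b$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $I$ is convex and proper, $x,y,z$ are infinitesimal at $\alpha$ and $\beta$. Let $V$ be the space of polynomials of degree at most $L$. Every total order on a finite-dimensional real vector space is lexicographic. So $V$ has a basis $1=g_1,g_2,\dots,g_d$ such that, for some $k$ and all real $\varepsilon>0$,
\[
0<g_{j+1}<\varepsilon g_j\quad(j<k),\qquad g_j=0\quad(j>k)
\]
hold at $\alpha$. For each $\varepsilon$ these conditions define a nonempty subset of $S_\alpha$. Semialgebraic choice gives an arc $X(\varepsilon)$ in $S_\alpha$, tending to the origin, along which each element of $V$ eventually has the sign it has at $\alpha$. In the terminology of \cite[Definition 2.1]{CM}, the Frenet frame of the sequence $(g_2,\dots,g_d)(X(1/i))$ consists of the first $k-1$ coordinate vectors. We think of it as the Frenet frame of $\alpha$ in $V$. Choose an arc for $\beta$ in the same way.

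Choose linear coordinates such that, at $\alpha$, $x$ is positive and $y/x$, $z/x$ are infinitesimal. As $I\ne\mathfrak m$, convexity gives $x\notin I$. By Theorem \ref{madden}(b), the same relations hold at $\beta$. Parametrizing both arcs by $x$ we obtain $a$ and $b$.

By convexity, each element of $I\cap V$ is infinitesimal with respect to each element of $V\setminus I$. This holds at $\alpha$ and $\beta$, hence at $a$ and $b$. It extends from $V$ to $A$, because $A=V+\mathfrak m^L$, the elements of $\mathfrak m^L$ are $O(x^L)$ on both arcs, and $x^L\in I\cap V$. This proves (i) and, with Theorem \ref{madden}(b), the statement on signs.

If $\st(F/G)=\lambda\in\R$ at $a$, then $F-\lambda'G\notin I$ for all real $\lambda'\ne\lambda$, by (i). Comparing signs gives $\st(F/G)=\lambda$ at $b$. If $\st(F/G)=\infty$, exchange $F$ and $G$.
\end{proof}

\section{Boxes and leading forms}\label{boxes}

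Let $t=x^{1/N}$, where the integer $N$ is enlarged whenever necessary. A \emph{chart} is a substitution
\[
y=y_0+u^q,\qquad z=\psi(u)+w,
\]
with $q\ge1$, $y_0\in\R((t))$, and $\psi$ a Laurent series in $u$ over $\R((t))$.

A \emph{box} is a subset of $\LC[\sqrt{-1}]^2$ on which $\psi$ converges and $|y|,|z|<1$, of one of two kinds. An \emph{annular box} is $\{|u|=\rho,\ |w|\le\sigma\}$. A \emph{polydisc} is $\{|u|\le\rho,\ |w|\le\sigma\}$; here we require that $q=1$ and that $\psi$ is a power series. The radii $\rho,\sigma$ are rational powers of $|x|$.

Each $F\in A$ has an expansion $\sum F_{ij}u^iw^j$. Put
\[
\|F\|=\max|F_{ij}|\rho^i\sigma^j,\qquad \nu(F)=-\log\|F\|.
\]
This norm is multiplicative and bounds $|F|$ on the box. We write $F\sim F'$ on the box if $\|F-F'\|<\|F'\|$. The \emph{leading form} of $F$ is obtained by keeping the terms of norm $\|F\|$, and in their coefficients only the lowest power of $x$. A \emph{monomial} is an expression $x^\gamma u^j$ with $\gamma\in\mathbb Q$; its \emph{exponent} is $j$.

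The box is a \emph{tube around} $g\in A$ if $g(u,0)=0$ and $g_z\sim cu^m$ for some $c$ and $m$, where $m=0$ for a polydisc. Then $g$ is a coordinate in the $w$-direction, and $g\sim g_zw$.

Write $\{F,g\}=F_yg_z-F_zg_y$. On an annular tube, differentiating the expansions shows that
\begin{equation}\label{jac}
F\sim cu^k\quad\Longrightarrow\quad
\{F,g\}=(k+\epsilon)\,\frac{Fg_z}{q\,u^q}\ \text{ with }|\epsilon|<1\text{ at every point.}
\end{equation}

The coefficients of a polynomial involve only integral powers of $x$, so not every monomial can be a leading form. Let $\KK$ be the field of those functions of $u$ alone which belong to the $\nu$-completion of $\R(x,y,z)$. A Laurent polynomial in $u$ is \emph{admissible} if it is a real multiple of the leading form of an element of $\KK$. The admissible monomials form a group containing $x$.

\begin{lemma}\label{admissible}
Consider a tube around $g$.
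\begin{itemize}
\item[(a)] $F(u,0)\in\KK$ for all $F\in A$, and $\KK$ is stable under $d/dy$.
\item[(b)] If some admissible monomial has nonzero exponent, then each term of an admissible Laurent polynomial is admissible.
\item[(c)] On a polydisc, suppose that $p=\sum p_ju^j\in\KK$ has a leading form of degree $k\ge1$, and that $p_{k-1}=0$. Then $u$ and all $p_j$ belong to $\KK$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $\partial=g_z^{-1}\partial/\partial z$. Taylor's formula in the coordinate $g$ gives $F(u,0)=\sum_i(-g)^i\partial^iF/i!$. This series converges in norm, and its terms are rational functions. The derivation $F\mapsto\{F,g\}/g_z$ is continuous, preserves $\R(x,y,z)$, and equals $d/dy$ on functions of $u$.

(b) Dividing the given monomial by its derivative shows that $u^q$ is admissible. Hence $u\,d/du$ sends admissible forms to admissible forms or to $0$. The terms of a form are eigenvectors of this operator with distinct eigenvalues.

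(c) The function $p^{(k-1)}\in\KK$ is a coordinate on the disc, vanishing at $u=0$. Taylor's formula in this coordinate shows, as in (a), that the value at $0$ of any power series in $\KK$ belongs to $\KK$. Apply this to $y$ and to the derivatives of $p$.
\end{proof}

The next result is the only source of new polynomials in the paper.

\begin{theorem}\label{sections}
Consider a tube around $g$. Suppose that the leading form of $G\in A$ is a nonconstant Laurent polynomial in $u$ alone, with least exponent $k_-$ and greatest exponent $k_+$. Let $e\in\{1,2\}$. Then there is an open interval $J$ such that:
\begin{itemize}
\item[(a)] $J$ has length $>e(k_+-k_-)$, and for a polydisc $J\supseteq[0,ek_+-1]$;
\item[(b)] for every admissible monomial $\mm$ with exponent in $J$, there are $F\in A$ and an integer $i$, depending only on $\nu(\mm)$, with
\[
F\sim x^i\mm\qquad\text{and}\qquad\nu(F)\le e\,\nu(G)+\nu(g_z).
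\]
\end{itemize}
\end{theorem}

\begin{proof}
Truncating $y_0$ and $\psi$ at a high order changes no leading form. Let $\bar u,\bar w$ be $u,w$ divided by the powers of $t$ of absolute values $\rho,\sigma$. The chart is then a generically finite rational map from $(t,\bar u,\bar w)$-space to $\mathbb C^3$, and $\nu$ is induced by the order along $t=0$. So $\nu$ is a divisorial valuation of $\mathbb C(x,y,z)$, centred at the origin.

Put $r=\nu(u^q)>0$ and $s=\nu(w)$. Choose rationals $a>e$ and $b>1$ with $(a-e)\nu(G)+(b-1)\nu(g)\le r$. With $m$ the exponent of $g_z$, define $J$ by
\begin{equation}\label{J}
j\in J\quad\Longleftrightarrow\quad a\min(0,k_-)<j+q-m<a\max(0,k_+).
\end{equation}
Then (a) holds. Given $\mm$ with exponent $j\in J$, define $i\in\mathbb Z$ and $\kappa\in[0,1)$ by
\begin{equation}\label{balance}
\nu(x^i\mm)+1+r+s=a\nu(G)+b\nu(g)+\kappa.
\end{equation}
Since $\nu(g)=\nu(g_z)+s$, we get $\nu(x^i\mm)\le e\nu(G)+\nu(g_z)$.

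Let $\mathfrak a=(G^N,x^{N\nu(G)})$ and $\mathfrak b=(g^N,x^{N\nu(g)})$. Take a log resolution $\pi\colon Z\to\mathbb C^3$ of $\mathfrak a$, $\mathfrak b$ and $x$, on which $\nu$ is a multiple of the order along an exceptional prime divisor $E$. Put
\[
\Delta=\tfrac aN\dv\mathfrak a+\tfrac bN\dv\mathfrak b+\kappa\dv x,
\qquad
\mathcal L=K_{Z/\mathbb C^3}-\lfloor\Delta\rfloor+E.
\]
The divisor $-\Delta$ is $\pi$-nef and has simple normal crossing support. The local form of the Kawamata--Viehweg theorem \cite[\S9.4]{Laz} therefore gives
\[
R^1\pi_*\mathcal O_Z(K_{Z/\mathbb C^3}-\lfloor\Delta\rfloor)=0.
\]
As $\mathbb C^3$ is affine, every regular section of $\mathcal L|_E$ extends to a global section of $\mathcal L$. Since $E$ is exceptional, such a global section is a polynomial.

Let $F_0$ be a rational function with leading form $x^i\mm$; it exists because $\mm$ is admissible. We show that $F_0$ restricts to a regular section of $\mathcal L|_E$. For the rest of this proof, bars denote complex moduli, and $|\mathfrak a|,|\mathfrak b|$ are the maxima of the moduli of the given generators. Consider the measure
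\[
\frac{|F_0\,dx\wedge dy\wedge dz|^2}{|\mathfrak a|^{2a/N}\,|\mathfrak b|^{2b/N}\,|x|^{2\kappa}}.
\]
In the chart, $dx\wedge dy\wedge dz$ is a constant multiple of $xu^qw\,d\log t\wedge d\log\bar u\wedge d\log\bar w$. By \eqref{balance}, the measure has a logarithmic pole along $t=0$, hence along $E$. Thus the coefficient of $E$ in $\Delta$ is an integer, and $F_0$ generates $\mathcal L$ at the generic point of $E$.

Let $\xi$ be the resulting rational section of $\mathcal L|_E$. In local coordinates $\zeta_l$ on $E$, the residue of our measure is comparable to $|\xi|^2\prod|\zeta_l|^{-2\theta_l}$, where the $\theta_l\in[0,1)$ are fractional parts of coefficients of $\Delta$. So $\xi$ has no poles if the residue has finite mass.

The $(\bar u,\bar w)$-plane maps generically finitely onto $E$. There the residue is comparable to
\[
\frac{|\bar u|^{2(j+q-1)}\,|d\bar u\wedge d\bar w|^2}
{\max(1,|\bar G(\bar u)|)^{2a}\,\max(1,|\bar u^m\bar w|)^{2b}},
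\]
where $\bar G$ is the leading form of $G$ with its power of $t$ removed. Since $b>1$, integration in $\bar w$ produces a constant times $|\bar u|^{-2m}$. The remaining integral converges at $0$ and at $\infty$ by \eqref{J}.

Hence $\xi$ extends to a complex polynomial $F$ with $F\sim x^i\mm$. The chart is real, so the real part of $F$ has the same leading form.
\end{proof}

\section{Transfer of multiplicative relations}\label{transfer}

Fix points $\alpha,\beta\in\LC^2$ with Puiseux coordinates, and positive rationals $\mu_\alpha,\mu_\beta$. The letter $X$ denotes either point and $Y$ the other one. Their coordinates in a chart are written $(u_X,w_X)$. We say that $F\in A$ has \emph{weight $\le n$ at $X$} if $v(F(X))\le n\mu_X$. We assume:
\begin{itemize}
\item[$(*)$] If $G$ has weight $\le5$ at $\alpha$ or at $\beta$, then $G$ has the same nonzero sign at both points, and for every $F\in A$ the standard part of $F/G$ is the same at both points.
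\end{itemize}

\begin{lemma}\label{carry}
Let $X$ lie in a tube around $g$, with $|u_X|=\rho$. Let $G$ be as in Theorem \ref{sections}, with $\nu(G)+\nu(g_z)\le3\mu_X$. Let $\mm$ and $\vv$ be admissible monomials, where $\vv$ has exponent $n>0$. Suppose that $\varphi\in A$ has weight $\le2$ at $X$, and that $\varphi(X)\sim\kappa\,\mm(X)$ for a real $\kappa\ne0$.
\begin{itemize}
\item[(a)] If $\|\vv\|=1$ and $n\le k_+-k_-$, then $\st(\varphi(Y)/\varphi(X))=\pm1$.
\item[(b)] Suppose that the box is a polydisc, $\|\vv\|>1$, $n\le k_+$, and $\mm$ has exponent $\ge n$. Then $|\varphi(Y)|>|\mm(u')|$, where $u'$ is any point with $|\vv(u')|=1$.
\end{itemize}
\end{lemma}

\begin{proof}
The subgroup $\langle x,\vv\rangle$ has finite index $s$ in the group of monomials $\langle x,\vv,\mm\rangle$. By Theorem \ref{sections} with $e=1$, there are coset representatives $\mm_1,\dots,\mm_s$ and polynomials $F_i\sim\mm_i$ with $\nu(F_i)\le3\mu_X$. In case (b) we choose the representatives with exponents in $[0,n-1]$. Write
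\[
\mm\,\mm_i=\vv^{b_i}x^{c_i}\,\mm_{\tau(i)},\qquad
Q_i=\frac{\varphi\,F_i}{x^{c_i}F_{\tau(i)}},
\]
where $\tau$ is a permutation and $b_i,c_i\in\mathbb Z$. Then $Q_i(X)\sim\kappa\,\vv(X)^{b_i}$. Whatever the sign of $c_i$, the function $Q_i$ is a quotient of two polynomials, one of which has weight $\le5$ at $X$. By $(*)$, $\st Q_i(X)=\st Q_i(Y)$. With $b=\sum b_i$ and $c=\sum c_i$ we have
\[
\prod_iQ_i=\varphi^s/x^c,\qquad \mm^s=\vv^bx^c.
\]

In case (a), each $\st Q_i$ is finite and nonzero. So $\st(\varphi(Y)/\varphi(X))^s=1$.

In case (b), each $b_i$ is positive. So $|Q_i|>1$ at $X$, hence at $Y$. Therefore $|\varphi(Y)|^s>|x^c|=|\mm(u')|^s$.
\end{proof}

\section{Frenet frames and connectedness}\label{connect}

\begin{theorem}\label{connected}
Let $\alpha,\beta\in\Sper A$, and let $h_1,\dots,h_l\in A$ satisfy $h_i^5\notin\langle\alpha,\beta\rangle$ for all $i$. Then $\alpha$ and $\beta$ lie in the same connected component of $\{h_1\cdots h_l\ne0\}$.
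\end{theorem}

\begin{proof}
By Theorem \ref{heighttwo}, after a translation we may assume $\mathfrak m^L\subseteq I\subseteq\mathfrak m$. We may also assume that every $h_i$ is positive at $\alpha$ and $\beta$. If no $h_i$ vanishes at the origin, both points lie in the component of the origin.

Otherwise $I\ne\mathfrak m$. Apply Proposition \ref{arcs} to the components of $\{h_1>0,\dots,h_l>0\}$ in which $\alpha$ and $\beta$ lie, and call the resulting points of $\LC^2$ again $\alpha$ and $\beta$. It is enough to join them by a semialgebraic path in $\LC^2$ along which all $h_i$ are positive.

Let $h$ be an $h_i$ of least absolute value at $\alpha$, hence also at $\beta$. Put $\mu_X=v(h(X))\ge1$. Since $h^5\notin I$, Proposition \ref{arcs} gives $(*)$.

\[
\boxed{\text{Part 1: A family closed under }\partial/\partial z.}
\]

Let $M=\lfloor\mu_\alpha\rfloor+1$. Then $|x^M|<|h|\le|x^{M-1}|$ at $\alpha$, and by $(*)$ at $\beta$. Let $D$ exceed all $\deg h_i$, and put
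\[
\tilde h_i=h_i-x^M-x^{M-1}(\varepsilon_1z+\dots+\varepsilon_Dz^D),
\]
where the $\varepsilon_j$ are generic positive reals with sum $<1$. Let $\FF$ consist of $x+z$, $x-z$, the $\tilde h_i$, and all their nonzero iterated $z$-derivatives.

We have $\tilde h_i\sim h_i$ at $\alpha$ and $\beta$. By genericity, the nonzero derivatives of $\tilde h_i$ have absolute value at least $|x^{M-1}|$ at both points. So every member of $\FF$ has weight $\le1$ at both points, and has the same sign at both.

Let $U\subseteq\LC^2$ be the open set where all members of $\FF$ have these signs. On $U$ we have $-x<z<x$, whence $h_i>\tilde h_i>0$. By Thom's lemma, each vertical line meets $U$ in an interval or not at all. It therefore suffices to prove:
\begin{equation}\label{goal}
\text{$U$ meets the vertical line over every $y$ between $y_\alpha$ and $y_\beta$.}
\end{equation}
We may assume that $\delta=|y_\alpha-y_\beta|>0$.

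\[
\boxed{\text{Part 2: Strips.}}
\]

List $\FF$ so that the members independent of $z$ come first, and every other member $f$ comes after $f_z$. The members independent of $z$ are polynomials in $x$. Let $\FF_0$ be an initial segment of the list.

A \emph{strip for $\FF_0$} consists of a chart, a polynomial $g$ and radii $\sigma_\alpha,\sigma_\beta$. The polynomial $g$ is either
\begin{itemize}
\item \emph{proper}: $g\in\FF$ and $\sigma_X=|w_X|$ for both $X$; or
\item \emph{auxiliary}: $g_z$ has weight $\le2$ at both points, and $\sigma_X>|w_X|$ for both $X$.
\end{itemize}
The strip is of one of two kinds.
\begin{itemize}
\item[(D)] The polydisc $\BB=\{|u|\le\delta,\ |w|\le\max(\sigma_\alpha,\sigma_\beta)\}$ contains $\alpha$ and $\beta$, and is a tube around $g$. For each $f\in\FF_0$ there is a term $cw^b$ with $f\sim cw^b$ on $\BB$ and on both vertical discs $\{u=u_X,\ |w|\le\sigma_X\}$.
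\item[(A)] We have $0<u_\beta<u_\alpha$ and $\st(u_\beta/u_\alpha)\ne1$, and $\psi$ converges for $|u_\beta|\le|u|\le|u_\alpha|$. Both boxes $\BB_X=\{|u|=|u_X|,\ |w|\le\sigma_X\}$ are tubes around $g$. For each $f\in\FF_0\cup\{g_z\}$ there is a term $cu^aw^b$ with $f\sim cu^aw^b$ on both boxes. There is also $\varphi\in A$, of weight $\le2$ at both points, and a term $cu^d$ with $d\ne0$, such that $\varphi\sim cu^d$ on both boxes.
\end{itemize}
In both kinds we require $b=0$ if $g$ is auxiliary. An auxiliary strip remains a strip when $\sigma_X$ is decreased to any value $>|w_X|$. If $g$ is proper, then $w_\alpha$ and $w_\beta$ have the same sign, because this is true of $g$ and $g_z$.

In kind (A), a term which dominates an expansion on both boxes also dominates it on the \emph{intermediate boxes}, whose radii are obtained by interpolating logarithmically.

A strip for $\FF$ proves \eqref{goal}. If $g$ is auxiliary, take $w=0$ over every $y$. If $g$ is proper, take $w$ of the sign of $w_\alpha$, with $|w|$ equal to the $w$-radius of $\BB$ or of an intermediate box over $y$. In each case every $f\in\FF$ has the sign of its term, which is its sign at $\alpha$.

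The polynomial $g=z+x$, with $\psi=-x$ and $y_0=y_\beta$, gives a proper strip of kind (D) for the members of $\FF$ independent of $z$. It remains to extend a strip for $\FF_0$ to one for $\FF_0\cup\{f\}$, where $f$ is the next member of the list.

Let $cu^aw^{B-1}$ be the term of $f_z$, and put
\[
T=cu^aw^B/B,\qquad p(u)=f(u,0).
\]
Integration gives $\|f-p-T\|<\|T\|$ on the boxes and vertical discs of the strip. Consequently
\[
\lambda:=\st\frac{p(u_X)}{T(X)}=\st\frac{Bfg_z}{g\,f_z}(X)-1,
\]
and by $(*)$ \emph{the value $\lambda\in\R\cup\{\infty\}$ is the same for $X=\alpha$ and $X=\beta$}.

Call $p$ \emph{visible} on a box if $\|p\|\ge\|T\|$ there. If $g$ is auxiliary, then $B=1$; in this case we decrease the radii slightly, so that $\|p\|\ne\|T\|$ on each box. Put
\[
G=fg_z-gf_z/B\ \text{ if $g$ is proper},\qquad G=f\ \text{ if $g$ is auxiliary}.
\]
On a box where $p$ is visible, we have $G\sim g_zp$ in the proper case and $G\sim p$ in the auxiliary case. If this box contains $X$, then $\|p\|\ge|f(X)|$, and so in both cases
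\begin{equation}\label{weights}
\nu(G)+\nu(g_z)\le3\mu_X,\qquad 2\nu(G)+\nu(g_z)\le5\mu_X.
\end{equation}

In three situations the extension is immediate.

\smallskip\noindent\emph{Move 1: $p$ is visible on no box of the strip.}
If $g$ is proper, then $f\sim T$ on the boxes. In kind (D) this also holds on both vertical discs, because $\lambda=0$ at the point with the larger $\sigma_X$, hence at both points. If $g$ is auxiliary, Hensel's lemma gives a zero $w=\psi_1(u)$ of $f$, analytic on the disc or annulus and lying inside the boxes. Replacing $\psi$ by $\psi+\psi_1$ and $g$ by $f$, we obtain a proper strip.

\smallskip\noindent\emph{Move 2: $p$ is visible and equivalent to one and the same term on all boxes of the strip, this term is constant in kind \textup{(D)}, and $\lambda=\infty$.}
Then $f\sim p$.

\smallskip\noindent\emph{Move 3: the same hypotheses, but $\lambda$ is finite.}
Then $g$ is proper and $\lambda\ne0$. In kind (A), replace $u$ by its $B$th root. There is then a real term $w_0(u)$, constant in kind (D), such that $w_X\sim w_0(u_X)$ for both $X$. Put
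\[
g'=f\ \text{ if }\lambda=-1,\qquad g'=fg_z-(1+\lambda)gf_z/B\ \text{ otherwise}.
\]
Up to a term in $u$, the leading form of $g'$ is $1-(w/w_0)^B$. By Hensel's lemma, $g'$ has an analytic zero $w=\psi_1(u)\sim w_0(u)$. Replace $\psi$ by $\psi+\psi_1$ and $g$ by $g'$.

In the new chart, $|w_X|<|w_0(u_X)|$. On the region $|w|<|w_0|$, the polynomial $g'_z$ and all members of $\FF_0$ are equivalent to terms in $u$ alone. So is $f$ if $\lambda\ne-1$. We obtain a proper strip if $\lambda=-1$, and an auxiliary one otherwise. In the latter case the weight condition holds because $|g'_z|=|fg_z/w_0|\ge|fg_z|$ at both points.

\smallskip
In all three moves the new boxes lie in the old ones, so in kind (A) the polynomial $\varphi$ keeps its property.

\[
\boxed{\text{Part 3: Extending a strip of kind (A).}}
\]

We state the first step under weaker hypotheses than (A), for use in Part 4.

\smallskip\noindent\emph{Claim 1.}
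Suppose that $\BB_X$ is a tube around $g$, that $f_z$ is equivalent to its term on $\BB_X$, and that $p$ is visible there. Suppose that $\st(u_\beta/u_\alpha)\ne\pm1$. Let $\varphi$ have weight $\le2$ at $X$, with $\varphi(\alpha)\sim cu_\alpha^d$ and $\varphi(\beta)\sim cu_\beta^d$. Here $d\ne0$, and the leading form of $cu^d$ is assumed admissible on $\BB_X$. Then the leading form of $p$ on $\BB_X$ has only one term.

\smallskip
Otherwise, by Lemma \ref{admissible}(a),(b), two of its terms give an admissible monomial $\vv$ of norm $1$, with exponent between $1$ and the difference $k_+-k_-$ attached to $G$. By \eqref{weights}, Lemma \ref{carry}(a) applies. It gives $\st(u_\beta/u_\alpha)^d=\pm1$, a contradiction. This proves Claim 1.

\smallskip
Now take a strip of kind (A). Its polynomial $\varphi$ satisfies the hypotheses of Claim 1, by Lemma \ref{admissible}(a). If $p$ is visible on neither box, use Move 1.

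Suppose that $p$ is visible on $\BB_X$. By Claim 1, $|p(u_X)|=\|p\|$. So $\lambda\ne0$, and $\lambda=\infty$ if $g$ is auxiliary. Since $\lambda$ is the same at $Y$, the function $p$ is visible on $\BB_Y$ too, after decreasing $\sigma_Y$ in the auxiliary case. By Claim 1 again, $G$ is equivalent to a single term on each box. Let $k_\alpha$ and $k_\beta$ be the exponents of these two terms. By \eqref{jac},
\[
\st\frac{\varphi\,\{G,g\}}{G\,\{\varphi,g\}}(X)=\frac{k_X}{d}
\qquad(X=\alpha,\beta).
\]
The denominator has weight $\le2+2+1$ if $g$ is proper, and weight $\le1+2+2$ if $g$ is auxiliary. By $(*)$, $k_\alpha=k_\beta$. Hence one and the same term of $p$ dominates on both boxes, and Move 2 or Move 3 applies.

\[
\boxed{\text{Part 4: Extending a strip of kind (D).}}
\]

If $p$ is not visible on $\BB$, use Move 1. Otherwise let $k$ be the degree of its leading form. If $k=0$, use Move 2 or Move 3. We assume $k\ge1$, and we convert the strip into one of kind (A).

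Move the origin of $u$ to the unique zero of $p^{(k-1)}$ in the disc; this zero is real. Write $p=\sum p_ju^j$. By Lemma \ref{admissible}(c), $u$ and all $p_j$ belong to $\KK$. Let $\bar u_X=\st(u_X/x^r)$, where $\delta=|x|^r$. The reals $\bar u_\alpha$ and $\bar u_\beta$ are distinct.

Apply Theorem \ref{sections} with $e=2$. By \eqref{weights}, every admissible monomial with exponent in $[0,k]$ is, up to a power of $x$, the leading form of a polynomial $F$ with $\nu(F)\le5\mu_X$ for both $X$. Taking the monomial $u$, we see from $(*)$ that $\bar u_\alpha$ and $\bar u_\beta$ do not have opposite signs. After changing the sign of $y$ and exchanging $\alpha$ and $\beta$, if necessary,
\[
0\le\bar u_\beta<\bar u_\alpha.
\]

Suppose the leading form of $p$ had two terms. They would give an admissible monomial $\vv$ of norm $1$ and exponent $n\in[1,k]$. There would be polynomials with leading forms $x^i\vv$ and $x^i$, for the same $i$. Their quotient would have the distinct standard parts $\bar u_\alpha^n$ and $\bar u_\beta^n$, contradicting $(*)$. Therefore $p\sim p_ku^k$ on $\BB$.

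Evaluating at $\alpha$, we find $\lambda\ne0$, and $\lambda=\infty$ if $g$ is auxiliary. It follows that $G$ has weight $\le2$ at both points, and that
\begin{equation}\label{point}
G(X)\sim\gamma\,p(u_X)\qquad(X=\alpha,\beta).
\end{equation}
Here $\gamma$ is the constant term equivalent to $g_z$ if $g$ is proper, and $\gamma=1$ otherwise.

\smallskip\noindent\emph{Claim 2.}
We have $u_\beta\ne0$, and $p\sim p_ku^k$ on the circle $|u|=|u_\beta|$.

\smallskip
Choose $j<k$ maximizing $\rho_1=|p_j/p_k|^{1/(k-j)}$. Then $\rho_1<\delta$. If the claim fails, then $|u_\beta|\le\rho_1$. Moreover $\rho_1>0$, because $\lambda\ne0$ forces $p(u_\beta)\ne0$.

Apply Lemma \ref{carry}(b) on $\BB$, with $X=\alpha$ and $\varphi=G$. Take for $\vv$ the monomial of $p_ku^{k-j}/p_j$, and for $\mm$ the monomial of $\gamma p_ku^k$. We get $|G(\beta)|>|\gamma p_k|\rho_1^k$. But $|p(u_\beta)|\le|p_k|\rho_1^k$, since $|u_\beta|\le\rho_1$. This contradicts \eqref{point}, and proves Claim 2.

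\smallskip
Put $\varphi=G$, and consider the annular boxes $\BB_X=\{|u|=|u_X|,\ |w|\le\sigma_X\}$. If $g$ is auxiliary, first decrease the $\sigma_X$ so that $\|p\|>\|T\|$ on both boxes. The boxes lie in $\BB$, so they are tubes around $g$. By \eqref{point}, Claim 2 and Lemma \ref{admissible}(a), $\varphi$ satisfies the hypotheses of Claim 1 on both of them.

We check, in the order of the list, that each $f'\in\FF_0$ is equivalent on both boxes to its term $cw^b$. This is clear if $b=0$. If $b\ge1$, then $g$ is proper, and by induction $f'_z$ is equivalent to its term on $\BB_X$. Let $p'$ and $T'$ be attached to $f'$ as $p$ and $T$ are to $f$. The condition on the vertical disc says that $|p'(u_X)|<|T'(X)|$. If $p'$ were visible on $\BB_X$, its leading form would thus vanish at a point of the circle $|u|=|u_X|$. It would then have more than one term, contradicting Claim 1 for $f'$. So $f'\sim T'$ on $\BB_X$, as required.

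In particular $f_z$ keeps its term, and therefore $\varphi\sim\gamma p_ku^k$ on both boxes. By \eqref{jac}, $\{\varphi,g\}\sim k\varphi g_z/u$ at $\alpha$ and $\beta$. By $(*)$, each of $\varphi$, $g_z$ and $\{\varphi,g\}$ has the same sign at the two points. Hence $u_\beta>0$.

We now have a strip of kind (A) for $\FF_0$, and Part 3 extends it to $f$. This completes the induction and proves \eqref{goal}.
\end{proof}

\begin{theorem}\label{main}
Every piecewise polynomial function $f\colon\R^3\to\R$ of class $C^4$ belongs to $\PP(\R^3)$.
\end{theorem}

\begin{proof}
Let $\alpha,\beta\in\Sper A$ and $I=\langle\alpha,\beta\rangle$. By Theorem \ref{madden}(a) we must show that $f_\alpha-f_\beta\in I$.

Let $\mathcal H$ be the finite set of irreducible factors of the nonzero differences of the pieces of $f$. Call \emph{cell} a connected component of the set where no member of $\mathcal H$ vanishes. On each cell $\Omega$, the function $f$ agrees with a single polynomial $f_\Omega$. By Theorem \ref{connected}, $\alpha$ and $\beta$ lie in one connected component $W$ of the set
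\[
\{g\ne0\ \text{ for all }g\in\mathcal H\text{ with }g^5\notin I\}.
\]

Suppose that the closures of two cells $\Omega,\Omega'\subseteq W$ meet in a two-dimensional subset of $W$. This subset contains a Zariski dense part of the zero set of some $g\in\mathcal H$. As $g$ has zeros in $W$, we have $g^5\in I$. Since $f$ is of class $C^4$, the difference $f_\Omega-f_{\Omega'}$ vanishes on that part together with its derivatives of order at most $4$. Hence it is divisible by $g^5$, and so belongs to $I$.

A semialgebraic set of dimension at most one does not disconnect $W$. Thus all $f_\Omega$ with $\Omega\subseteq W$ are congruent modulo $I$. Finally, $\alpha$ lies in the closure of some cell $\Omega\subseteq W$, so $f_\alpha-f_\Omega$ belongs to the support of $\alpha$, which is contained in $I$. The same holds for $\beta$.
\end{proof}

\section{Examples and Further Results}\label{further}

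\begin{corollary}\label{multiplier}
Let $0\ne g\in A$, and let $f\colon\R^3\to\R$ agree with a polynomial on each connected component of $\{g\ne0\}$. Then $g^5f\in\PP(\R^3)$. If $f$ is continuous, then $g^4f\in\PP(\R^3)$.
\end{corollary}

\begin{proof}
These functions are piecewise polynomial, and the derivatives of their pieces agree up to order $4$ on common boundaries. So they are of class $C^4$, and Theorem \ref{main} applies.
\end{proof}

For continuous functions, Madden's criterion holds up to a fifth power.

\begin{corollary}\label{power}
For every piecewise polynomial function $f$ on $\R^3$ and all $\alpha,\beta\in\Sper A$, we have $(f_\alpha-f_\beta)^5\in\langle\alpha,\beta\rangle$.
\end{corollary}

\begin{proof}
Since $I$ is convex, $I'=\{F\in A\mid F^5\in I\}$ is an ideal containing $I$. In the proof of Theorem \ref{main}, continuity alone shows that $g$ divides $f_\Omega-f_{\Omega'}$, and $g\in I'$. The same argument then gives $f_\alpha-f_\beta\in I'$.
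\end{proof}

On singular sets there is no exponent independent of the degrees, even in dimension one.

\begin{example}
Let $C_m\subseteq\R^2$ be the curve $y(y-x^m)=0$. The half-branch $W=\{y=x^m,\ x>0\}$ is a connected component of $C_m\cap\{x\ne0\}$. For $1\le k<m$, the function equal to $x^k$ on $W$ and to $0$ on the rest of $C_m$ is not Lipschitz near the origin. So it is not the restriction of an element of $\PP(\R^2)$.
\end{example}

\begin{remark}
Two questions remain open. The first is whether the exponent $5$ in Theorem \ref{connected} can be lowered to $1$; this would prove the Pierce--Birkhoff conjecture in $\R^3$. The second is whether for each $n$ there is a $k(n)$ such that every piecewise polynomial function of class $C^{k(n)}$ on $\R^n$ lies in $\PP(\R^n)$. By \cite{LLR}, $k(n)$ cannot be $0$ for $n\ge5$.

Our proof uses dimension three in two places. The functions $p$ depend on a single variable, and the two polynomials $g$ and $G$ suffice to make the integral in Theorem \ref{sections} converge.
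\end{remark}

\end{document}
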